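# Potentials for Calabi–Yau PBW deformations in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Taillefer determined which PBW deformations of a graded 3‑Calabi–Yau algebra generated in degree one come from a potential. We treat every dimension $d\ge3$ and arbitrary positive weights, with no Koszul or noetherian hypothesis. In characteristic zero, and in an explicit range of positive characteristics, the deformations that come from a superpotential are exactly those with trivial filtered Nakayama automorphism, and the superpotential is unique up to a change of variables. In characteristic zero, all PBW deformations come from potentials if and only if the algebra has no derivation of negative weight. In the one‑vertex setting of Berger and Taillefer we prove that every Calabi–Yau PBW deformation comes from a potential, removing the extra hypotheses of He, Van Oystaeyen and Zhang.

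## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$. An algebra $U$ is *$d$‑Calabi–Yau* (CY) if it has a finite resolution by finitely generated projective bimodules, $\operatorname{Ext}^i_{U^e}(U,U^e)=0$ for $i\ne d$, and $M_U:=\operatorname{Ext}^d_{U^e}(U,U^e)$ is isomorphic to $U$ as a bimodule.

A *PBW deformation* of a graded algebra $A$ is an algebra $U$ with an exhaustive filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ and an isomorphism $\operatorname{gr}U\cong A$. An *equivalence* of deformations is a filtered isomorphism inducing the identity of $A$.

### 1.1 Previous results

Let $A=A(Q,W)$ be 3‑CY, where the arrows of $Q$ have weight one and $W$ is a homogeneous potential of weight $N+1$. Berger and Taillefer [BT] proved two things.

1. Adding lower terms to $W$ gives a CY PBW deformation.
2. If $p\nmid N!$, a PBW deformation arises in this way if and only if its relations satisfy an identity called (PBW2′).

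The closest later results are the following.

* Etingof and Ginzburg [EG] proved statement 1 for weighted generators.
* He, Van Oystaeyen and Zhang [HVZ, Theorem 4.11] treated $d=3$, $p=0$ and one vertex. They proved that a CY deformation comes from a potential, *provided that it is augmented or that $A$ is a domain*. A converse to statement 1 for $d=3$ is also stated in the lecture notes [Sc, Theorem 5.5.1].
* For Koszul algebras of any dimension, [WZ] and [HVZ] give criteria for a deformation to be CY. Karmazyn [Ka] extended statement 2 to $N$‑Koszul algebras of higher dimension, using higher derivatives of a tensor.
* Without Koszulity, Shen and Lu [SL] described the Nakayama automorphism of a deformation through its homogenisation. De Thanhoffer de Völcsey and Van den Bergh [TV] described CY deformations over Artin rings through negative cyclic homology.
* Van den Bergh [VdB] proved that *complete*, and in particular graded, CY algebras of dimension $d\geq 3$ come from potentials when $p=0$. This does not cover PBW deformations, which need not have any finite‑dimensional module at which to complete.

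### 1.2 Setting

We use potentials in the sense of [Gi, VdB]. Let $X$ be the set of arrows of a finite quiver, and let $S=\bigoplus_i ke_i$ be spanned by the vertices. Each arrow $x$ has a homological *degree* $|x|\ge0$ and a *weight* $\operatorname{wt}x\ge1$. Let $T$ be the path algebra, and let $F_j$ denote the part of weight at most $j$. Commutators and derivations obey the Koszul sign rule. Derivations and algebra maps are $S$‑linear.

On the span of nontrivial closed paths, define
$$\tau(ay)=(-1)^{|a||y|}ya\quad(y\text{ an arrow}),\qquad \beta=1-\tau,\qquad \mathsf c=1+\tau+\dots+\tau^{n-1}\ \text{ in length }n.$$

Fix $d\ge3$ and an element $\omega\in\operatorname{im}\beta$ of length $2$, degree $d-2$ and weight $\ell$. Write $\omega=\sum_{x\in X}x^\dagger x$, and assume that the $x^\dagger$ form a basis of the span of $X$. Then every $x\in X$ has weight less than $\ell$. Since $\tau\omega=-\omega$, every derivation $\xi$ of $T$, of any degree, satisfies
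$$\xi(\omega)=\beta\Big(\sum_x\xi(x^\dagger)\,x\Big).\tag{1}$$

Let $\Pi$ be obtained from $T$ by adjoining at each vertex a loop $z_i$ of degree $d-1$ and weight $\ell$. Put $z=\sum z_i$.

A *superpotential* is a $\tau$‑invariant element $w=\sum_x w_x\,x\in T$ of degree $d-3$. It defines a derivation of $\Pi$ of degree $-1$ by
$$d_w(x^\dagger)=w_x,\qquad d_w(z)=\omega .$$
The *master equation* is $d_w^2=0$. An ordinary *potential* $W\in T/[T,T]$ of degree $d-3$ gives the superpotential $\mathsf c(W)$. If $p=0$, every superpotential has this form.

For $d=3$, take $X=\{a,a^*:a\in Q_1\}$ with $|a|=0$, $|a^*|=1$ and $\omega=\sum[a^*,a]$. The master equation is then automatic. We have $\mathsf c(W)=\sum(\partial_aW)a$ and $H_0(\Pi,d_{\mathsf c(W)})=A(Q,W)$.

**Standing assumption.** $A$ is a $d$‑CY algebra with a *Ginzburg model*. This means that there is a superpotential $w_0$, homogeneous of weight $\ell$ and satisfying the master equation, such that $(\Pi,d_{w_0})$ has homology $A$, concentrated in degree $0$.

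Over an algebraically closed field of characteristic zero, every indecomposable positively graded $d$‑CY algebra with $A_0=S$ has such a model. This is the graded case of [VdB, Theorems A and B]. The algebras of [BT] have one in every characteristic (see §6).

Let $m$ be the least weight of an arrow of positive degree. We shall use the condition
$$p=0\quad\text{or}\quad pm\ge\ell.\tag{H}$$
In [BT] we have $m=N$ and $\ell=N+1$, so there (H) holds in *every* characteristic.

Let $\mathrm{Sol}$ be the set of superpotentials $w\in w_0+F_{\ell-1}T$ that satisfy the master equation. Linear and quadratic terms are allowed. Put $U_w=H_0(\Pi,d_w)$.

Every PBW deformation $U$ has a canonical Nakayama automorphism $\mu$ with $\operatorname{gr}\mu=\mathrm{id}$ (see §3). We call $U$ *filtered CY* if $\mu=\mathrm{id}$. Equivalently, $M_U\cong U$ as filtered bimodules, up to the shift by $\ell$.

### 1.3 Results

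**Theorem A (existence).** *Assume* (H).

*(a) For $w\in\mathrm{Sol}$, the dg algebra $(\Pi,d_w)$ is a resolution of $U_w$, and $U_w$ is a filtered CY PBW deformation of $A$.*

*(b) Every filtered CY PBW deformation of $A$ is equivalent to $U_w$ for some $w\in \mathrm{Sol}$.*

*(c) If the centre of $A$ is a domain, for instance if $A$ is prime, then every CY PBW deformation is filtered CY.*

*(d) Let $w\in\mathrm{Sol}$. If $d\ge4$ or $p=0$, then $w-w_0=\mathsf c(W')$ for a potential $W'$ of weight less than $\ell$. If $d=3$ and $p>0$, this holds if and only if no $p$‑th power of a closed path occurs in $w-w_0$.*

Call a degree‑preserving algebra endomorphism *unipotent* if it sends each arrow to itself plus terms of lower weight. Such a map is invertible. The group $G$ of unipotent automorphisms of $T$ that fix $\omega$ acts on $\mathrm{Sol}$ by conjugating $d_w$.

**Theorem B (uniqueness).** *Assume* (H). *Then $w\mapsto U_w$ is a bijection from $\mathrm{Sol}/G$ to the set of equivalence classes of filtered CY PBW deformations of $A$.*

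*Suppose that $d=3$, that $w_0=\mathsf c(W)$, and that $p=0$ or $p\ge\ell$. Let $W',W''$ have weight less than $\ell$. Then $A(Q,W+W')$ and $A(Q,W+W'')$ are equivalent if and only if a unipotent automorphism of $kQ$ carries $W+W'$ to $W+W''$, up to constants.*

Now return to the setting of [BT]. There a PBW deformation $U$ has relations $P_a=\partial_aW+(\text{lower terms})$, for $a\in Q_1$. Put $w=\sum_aP_a\,a$.

**Theorem C.** *In the setting of [BT], the following hold.*

*(a) In every characteristic,* (PBW2′) *holds if and only if $U$ is filtered CY. If $p>0$, then $U$ comes from a potential if and only if* (PBW2′) *holds and no $p$‑th power of a closed path occurs in $w-\mathsf c(W)$.*

*(b) Suppose that $Q$ has one vertex and that $p\nmid N!$. Then $U$ is Calabi–Yau if and only if it comes from a potential.*

**Theorem D.** *Let $p=0$, and let $d$ and the weights be arbitrary. Every PBW deformation of $A$ is equivalent to some $U_w$ if and only if $A$ has no nonzero derivation of negative weight.*

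**What is new.**

* Theorems A(b) and B give a complete classification in all dimensions, for arbitrary weights and without Koszulity. For example, when $p=0$ they describe all CY filtered quantisations of a weighted polynomial ring in $d\ge 3$ variables. In view of [Sc], I claim no priority for the case $d=3$, $p=0$ of A(b).
* Theorem C(a) removes the restriction on the characteristic from [BT].
* Theorem C(b) removes the hypothesis "augmented, or $A$ a domain" from [HVZ].
* Theorem D answers Question 2 of [BT, §5], and its analogue for every $A$.

Part A(a) is the easy direction (compare [BT, EG, Ke]), and A(c) adapts an argument from [HVZ, SL]. Outside the situation of C(b), I do not know whether the hypothesis on the centre in A(c) can be dropped.

The strategy for A(b), which uses cyclic homology followed by a Darboux lemma, is that of [Gi, VdB] in the complete case. Here the completion and Goodwillie's theorem are replaced by the vanishing of top Hochschild homology below weight $\ell$.

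## 2. Filtered models

We repeatedly use the following fact. If a complex has an exhaustive filtration that is bounded below, and its associated graded complex is exact in degree $n$, then every $F_j$ is exact in degree $n$.

Put $d_0=d_{w_0}$. A *perturbation* is a derivation $D$ of $\Pi$ of degree $-1$ such that $D^2=0$ and $D-d_0$ strictly lowers weight.

**Lemma 1.**

*(i) If $D$ is a perturbation, then $H_{>0}(\Pi,D)=0$ and $H_0(\Pi,D)$ is a PBW deformation of $A$.*

*(ii) Every PBW deformation is equivalent to one of these.*

*(iii) If $D$ and $D'$ give equivalent deformations, then $\phi D=D'\phi$ for some unipotent automorphism $\phi$ of $\Pi$.*

*Proof.* (i) By the fact above, $H_{>0}(F_j\Pi)=0$. The long exact homology sequence then gives exact sequences $0\to H_0(F_{j-1}\Pi)\to H_0(F_j\Pi)\to A_j\to0$.

(ii) Let $U$ be a PBW deformation. Lift the arrows of degree $0$ to $U$, respecting endpoints and filtration. This gives a filtered algebra map $\varepsilon:\Pi_0\to U$. Regard $U$ as a term of degree $-1$, with $\varepsilon$ as the differential on $\Pi_0$.

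Suppose that $D$ has been defined on the arrows of degree at most $n$, so that $\Pi_n\to\dots\to\Pi_0\to U\to0$ is a filtered complex lifting the one for $A$. Each $F_j$ of this complex is exact in degrees less than $n$.

Let $y$ be an arrow of degree $n+1$ and weight $j$. Since $d_0^2=0$, the cycle $D(d_0y)$ lies in $F_{j-1}$. It therefore equals $Db$ for some $b\in F_{j-1}\Pi_n$, which we may take with the same endpoints as $y$. Put $Dy=d_0y-b$.

Induction produces a perturbation $D$ and a filtered map $H_0(\Pi,D)\to U$ that induces the identity of $A$.

(iii) Augment both complexes to the same $U$, and define $\phi$ by induction on degree, starting from the identity of $U$. For an arrow $y$ of weight $j$, the element $\phi(Dy)-D'y$ is a $D'$‑cycle in $F_{j-1}$. Write it as $D'b$ with $b\in F_{j-1}$, and put $\phi(y)=y+b$. ∎

The only arrows of weight at least $\ell$ are the $z_i$. Hence every perturbation, and every unipotent automorphism, preserves $T$. Moreover,
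$$Dz=\omega+\eta\qquad\text{with }\eta\in F_{\ell-1}T.\tag{2}$$

If $\eta=0$, then $D\omega=0$. By (1), the element $w=\sum D(x^\dagger)x$ is then $\tau$‑invariant, so $D=d_w$ with $w\in\mathrm{Sol}$. To prove Theorem A(b), we must therefore remove $\eta$.

## 3. Hochschild homology and the Nakayama automorphism

Fix a perturbation $D$, and put $U=H_0(\Pi,D)$.

### 3.1 The complexes

The constructions here are standard; see [CQ] and [VdB, §7.2]. Let $Y$ be the span of all the arrows of $\Pi$. Let $\Omega=\Pi\otimes_SY\otimes_S\Pi$ be the dg bimodule of one‑forms. Its universal derivation $\nabla:\Pi\to\Omega$ commutes with $D$.

Let $\mathcal P$ be the cone of the map $\Omega\to\Pi\otimes_S\Pi$ given by $\nabla y\mapsto y\otimes1-1\otimes y$. It is a semi‑projective resolution of the bimodule $\Pi$. Put
$$\mathcal P^U=U\otimes_\Pi\mathcal P\otimes_\Pi U .$$
Then $\operatorname{gr}\mathcal P^U=\mathcal P^A$, which resolves $A$. Hence $\mathcal P^U$ is a filtered resolution of $U$ by finitely generated projective bimodules. It has length $d$, and its last term is generated by the $\nabla z_i$, of weight $\ell$.

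Identify $\Pi_S=\Pi/[S,\Pi]$ with the span of all closed paths. Identify $\Omega_\natural=\Omega/[\Pi,\Omega]$ with the span of the nontrivial closed paths, by $a\nabla y\leftrightarrow ay$. The natural chain maps $a\nabla y\mapsto[a,y]$ and $a\mapsto\nabla a$ then become
$$\beta:\Omega_\natural\to\Pi_S,\qquad \mathsf c:\Pi_S\to\Omega_\natural,\qquad\text{with }\beta\mathsf c=0\text{ and }\mathsf c\beta=0 .$$
We write $D$ for the induced differential on each of these two complexes.

The complex $C=\Pi\otimes_{\Pi^e}\mathcal P$ is the cone of $\beta$:
$$C_n=(\Omega_\natural)_{n-1}\oplus(\Pi_S)_n,\qquad \partial(\alpha,\gamma)=(-D\alpha,\ \beta\alpha+D\gamma).$$

The natural map $\rho:C\to\bar C:=U\otimes_{U^e}\mathcal P^U$ is a quasi‑isomorphism on associated graded complexes, and hence on each $F_j$. Now $\bar C_n=0$ for $n>d$, and $F_{\ell-1}\bar C_d=0$. Therefore
$$H_n(F_jC)=0\qquad\text{for }n\ge d\text{ and }j<\ell.\tag{3}$$

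Put $\zeta=(\nabla z,0)\in F_\ell C_d$. Since $\mathsf c\,\omega=0$, equation (2) gives
$$\partial\zeta=(-\mathsf c\,\eta,\,0).\tag{4}$$

### 3.2 The Nakayama automorphism

The filtered complex $\operatorname{Hom}_{U^e}(\mathcal P^U,U^e)$ has associated graded complex $\operatorname{Hom}_{A^e}(\mathcal P^A,A^e)$. The latter has cohomology only in degree $d$. So the same holds for the former, and $\operatorname{gr}M_U=M_A$.

Let $v\in F_{-\ell}M_U$ be the class of the map $\nabla z_i\mapsto e_i\otimes e_i$. By duality for finitely generated projective modules, $\operatorname{Hom}_{U^e}(M_U,U)$ is the space of cycles in $\bar C_d$. Under this identification,
$$\rho(\zeta)\text{ is a cycle}\iff\text{some bimodule map }M_U\to U\text{ sends }v\text{ to }1.\tag{5}$$

First take $U=A$ and $D=d_0$. Then $\eta=0$, so (4) and (5) give a surjection $M_A\to A$. It is bijective, because $M_A\cong A$ and a surjective bimodule endomorphism of $A$ is multiplication by a central unit. Thus $v$ is a central free generator of $M_A$.

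For general $U$, it follows that $v$ freely generates $M_U$ on each side, compatibly with the filtrations. Define $\mu$ by
$$va=\mu(a)v .$$
This is a filtered automorphism of $U$ with $\operatorname{gr}\mu=\mathrm{id}$.

Any two of the resolutions $\mathcal P^U$ are filtered homotopy equivalent, so the filtration of $M_U$ is intrinsic. Hence $v$ is determined up to a unit of $S$ that is central in $A$. Such a unit is also central in $U$, because $U\cong A$ as $S$‑bimodules. So $\mu$ is independent of all choices. By (5),
$$\mu=\mathrm{id}\iff\rho(\zeta)\text{ is a cycle}.\tag{6}$$

**Lemma 2.** *If $U$ is CY and $\mu\ne\mathrm{id}$, then $A$ contains nonzero homogeneous central elements $s,s'$ with $ss'=0$.*

*Proof.* A bimodule isomorphism $U\to M_U$ sends $1$ to $uv$, where $u$ is a unit and $au=u\mu(a)$ for all $a$. Since $\operatorname{gr}\mu=\mathrm{id}$, the leading terms $s$ of $u$ and $s'$ of $u^{-1}$ are central in $A$.

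If $u\in F_0U=S$, then $u$ is central in $U$, and so $\mu=\mathrm{id}$. Hence $s$ has positive weight. Now $uu^{-1}=1$ forces $ss'=0$. ∎

## 4. Proof of Theorem A

**Lemma 3.** *Assume* (H). *On the span of the closed paths of positive degree and weight less than $\ell$, we have $\ker\beta=\operatorname{im}\mathsf c$ and $\ker\mathsf c=\operatorname{im}\beta$.*

*Proof.* Write such a path, of length $n$, as $q^r$, where $q$ is not a proper power. Its rotations span a $\mathbb Z/n$‑module that is induced from a character of $\mathbb Z/r$. The quotients $\ker\beta/\operatorname{im}\mathsf c$ and $\ker\mathsf c/\operatorname{im}\beta$ are the Tate cohomology groups of this module. By Shapiro's lemma, they are killed by $r$.

The path $q$ contains an arrow of positive degree, so $rm<\ell$. By (H), $r$ is invertible in $k$. ∎

The next lemma is the key step. It is a chain‑level form of Connes' exact sequence, combined with (3).

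**Lemma 4.** *Assume* (H). *Let $j<\ell$ and $n\ge d-2$, and let $g\in F_j(\Pi_S)_n$. If $(\mathsf cg,0)$ is a boundary in $F_jC$, then*
$$g\in\beta(F_j\Omega_\natural)+D(F_j\Pi_S).$$

*Proof.* All elements below lie in $F_j$. Since $F_j\Pi$ is finite‑dimensional, we may use descending induction on $n$.

By hypothesis, there are $\alpha\in(\Omega_\natural)_{n+1}$ and $\gamma\in(\Pi_S)_{n+2}$ with
$$\mathsf cg=D\alpha,\qquad\beta\alpha=D\gamma .$$
Then $D\mathsf c\gamma=\mathsf c\beta\alpha=0$. So $(\mathsf c\gamma,0)$ is a cycle of degree $n+3>d$, and by (3) it is a boundary. The induction hypothesis gives $\gamma=\beta\alpha'+D\gamma'$.

It follows that $\beta(\alpha-D\alpha')=0$. By Lemma 3, $\alpha-D\alpha'=\mathsf c\theta$ for some $\theta$. Applying $D$ gives $\mathsf c(g-D\theta)=0$. Since $n\ge1$, Lemma 3 shows that $g-D\theta\in\operatorname{im}\beta$. ∎

**Proof of (a).** Apply Lemma 1(i) to $D=d_w$. Here $\eta=0$, so $\mu=\mathrm{id}$ by (4) and (6).

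**Proof of (b).** By Lemma 1(ii), we may assume that $U=H_0(\Pi,D)$. Conjugating $D$ by a unipotent automorphism does not change the equivalence class of $U$. We remove $\eta$ in two steps.

*Step 1: making $Dz$ a sum of commutators.* Since $\mu=\mathrm{id}$, equations (4) and (6) show that $\rho$ kills the cycle $(\mathsf c\eta,0)\in F_{\ell-1}C$. The map $\rho$ is a quasi‑isomorphism on $F_{\ell-1}$, so this cycle is a boundary in $F_{\ell-1}C$.

Lemma 4 gives $\eta=\beta\alpha+D\gamma$ with $\alpha,\gamma\in F_{\ell-1}$. After the unipotent change of variables $z_i\mapsto z_i-e_i\gamma$, we have
$$Dz\in\operatorname{im}\beta\quad\text{and}\quad Dz-\omega\in F_j\tag{7}$$
with $j=\ell-1$.

*Step 2: making $Dz$ equal to $\omega$.* Suppose that (7) holds for some $j<\ell$. The map $\beta$ preserves weight, so the weight $j$ part of $Dz$ has the form $\beta(\sum_x\alpha_xx)$. Here $\alpha_x\in T$ has the same degree and endpoints as $x^\dagger$, and has weight $\operatorname{wt}x^\dagger-(\ell-j)$.

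Define a unipotent automorphism by $\phi(x^\dagger)=x^\dagger-\alpha_x$ and $\phi(z)=z$. By (1),
$$\phi(\omega)\equiv\omega-\beta\Big(\sum_x\alpha_xx\Big)\pmod{F_{j-1}}.$$
Also, $\phi$ fixes $Dz-\omega$ modulo $F_{j-1}$. Hence $(\phi D\phi^{-1})(z)=\phi(Dz)$ lies in $\omega+F_{j-1}$. It still lies in $\operatorname{im}\beta$, because $\beta$ is natural with respect to algebra maps.

So $\phi D\phi^{-1}$ satisfies (7) with $j-1$ in place of $j$. After finitely many steps we reach $Dz=\omega$. As observed after (2), this means that $D=d_w$ for some $w\in\mathrm{Sol}$.

**Proof of (c).** This follows from Lemma 2.

**Proof of (d).** For $d\ge4$, apply Lemma 3 to $w-w_0$.

For $d=3$ there are no signs, and $w-w_0$ is a linear combination of sums over rotation orbits. If $q$ is not a proper power, then $\mathsf c(q^r)$ is $r$ times the orbit sum of $q^r$. So that orbit sum lies in $\operatorname{im}\mathsf c$ exactly when $r\ne0$ in $k$. For $p>0$, this says that $q^r$ is not a $p$‑th power. ∎

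## 5. Proof of Theorem B

Surjectivity is Theorem A(b). An element of $G$, extended by $z\mapsto z$, induces an equivalence of deformations. It remains to prove injectivity.

Suppose that $U_w$ and $U_{w'}$ are equivalent. Put $D=d_w$ and $D'=d_{w'}$. Lemma 1(iii) gives a unipotent $\phi$ with $\phi D=D'\phi$. It suffices to arrange that $\phi(z)=z$, because then $\phi(\omega)=\omega$.

Suppose that $\phi(z)=z+g$ with $g\in F_j(\Pi_S)_{d-1}$ and $j<\ell$. Then $D'g=\phi(\omega)-\omega\in\operatorname{im}\beta$. So $(\mathsf cg,0)$ is a $d$‑cycle in the complex $F_jC$ attached to $D'$. By (3) and Lemma 4,
$$g=\beta\alpha+D'\gamma,\qquad\text{with }\alpha=\sum_x\alpha_xx\text{ and }\gamma\text{ in }F_j .$$

We change $\phi$ by a homotopy. By induction on the degree of the arrows, define an algebra map $\psi$ and a map $h$ of degree $+1$ by
$$h(x^\dagger)=\alpha_x,\qquad h(z_i)=e_i\gamma,\qquad h(ab)=h(a)\psi(b)+(-1)^{|a|}\phi(a)h(b),$$
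$$\psi(y)=\phi(y)-D'h(y)-h(Dy)\qquad\text{for each arrow }y .$$

We claim that $\psi$ is a chain map and that $\phi-\psi=D'h+hD$. Assume this on the subalgebra generated by the arrows of degree less than $|y|$. Then
$$D'\psi(y)=\phi(Dy)-D'h(Dy)=\psi(Dy).$$
So $\psi$ is a chain map on the next subalgebra. There, both $\phi-\psi$ and $D'h+hD$ satisfy the rule $f(ab)=f(a)\psi(b)+\phi(a)f(b)$, and they agree on arrows. This proves the claim.

The map $h$ lowers the filtration by at least $\ell-j$. Hence $\psi$ is unipotent, and (1) gives $h(\omega)\equiv\beta\alpha$ modulo $F_{j-1}$. Therefore
$$\psi(z)=z+g-D'\gamma-h(\omega)\in z+F_{j-1}.$$
Iterating, we reach $\phi(z)=z$. This proves the first assertion.

Now let $d=3$, and let $\phi\in G$ satisfy $\phi d_w=d_{w'}\phi$. Put $\lambda=\sum_aa^*\nabla a\in\Omega_\natural$. Then $\beta\lambda=\omega$ and $d_w\lambda=w$.

The element $\phi\lambda-\lambda$ is killed by $\beta$, so it is $\tau$‑invariant. Since $\phi(a)\in kQ$, each path occurring in it has exactly one starred arrow, and that arrow is not the last one. A $\tau$‑invariant element with this property is zero. So $\phi\lambda=\lambda$, and in $\Omega_\natural$ we get
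$$\phi(w)=\phi(d_w\lambda)=d_{w'}\lambda=w'.$$

Take $w=\mathsf c(W+W')$ and $w'=\mathsf c(W+W'')$. Since $\mathsf c$ is natural, the last equation says that $\mathsf c$ kills $\phi(W+W')-(W+W'')$. This difference has weight less than $\ell$, so the lengths of its nontrivial paths are invertible in $k$. It is therefore a constant modulo commutators.

Conversely, by the chain rule, an automorphism of $kQ$ carries the Jacobian ideal of a potential onto that of its image. If the automorphism is unipotent, it induces an equivalence. ∎

## 6. Proof of Theorem C

Here $\operatorname{wt}a=1$, $\operatorname{wt}a^*=N\ge2$ and $\ell=N+1$.

**The standing assumption holds.** The complex $\mathcal P^A$ built from $(\Pi,d_{\mathsf c(W)})$ is Bocklandt's complex $C_W$. It resolves $A$ because $A$ is 3‑CY ([Bo, §4.2], recalled in [BT, §2]).

Let $K=\ker(\Pi\to A)$ and $R=\mathcal P\otimes_\Pi S$. Both $R$ and $A\otimes_\Pi R=C_W\otimes_AS$ resolve $S$, so $K\otimes_\Pi R$ is acyclic. This complex is an iterated extension of $K$ and of summands of $K$ shifted to strictly higher weight. If $K$ had homology, then $K\otimes_\Pi R$ would have homology in the lowest weight where $K$ does. So $K$ is acyclic.

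**Proof of (a).** The construction in Lemma 1(ii) gives $Da^*=P_a$. For weight reasons,
$$Dz=\omega+\sum_a\kappa_aa^*,$$
where $\kappa_a\in k$, and $\kappa_a=0$ unless $a$ is a loop. The equation $D^2z=0$ reads
$$\sum_a[a,P_a]=\sum_a\kappa_aP_a.\tag{8}$$

Condition (PBW2′) says precisely that the weight $N$ part of the left side of (8) vanishes. The $\partial_aW$ are linearly independent, so this is equivalent to $\kappa=0$. By (8), it is also equivalent to $\tau w=w$.

Up to sign, the last differential of $\mathcal P^U$ is
$$\nabla z\longmapsto\sum_a\big((\nabla a^*)\,a-a\,\nabla a^*+\kappa_a\nabla a^*\big).\tag{9}$$
Dualising gives the relations $va=(a+\kappa_ae_i)v$ in $M_U$, where $i$ is the source of $a$. Thus $\mu(a)=a+\kappa_ae_i$, and $\mu=\mathrm{id}$ if and only if $\kappa=0$.

Finally, $P_a=\partial_a(W+W')$ for all $a$ if and only if $w=\mathsf c(W+W')$. So the last assertion follows from Theorem A(d).

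**Proof of (b).** A deformation that comes from a potential is CY by Theorem A(a). Conversely, let $U$ be CY. The paths in $w-\mathsf c(W)$ have length at most $N$, and $p\nmid N!$. So it suffices to show that $\kappa=0$.

Suppose that $\kappa_x\ne0$ for some arrow $x$. By Lemma 2, there are nonzero homogeneous central elements $s,s'\in A$ with $ss'=0$. We derive a contradiction in four steps.

*Step 1: translations act on $A$.* The map $\mu-\mathrm{id}$ induces a derivation $\delta$ of $A$ with $\delta(a)=\kappa_a$. Lift $\delta$ to the free algebra by the same formula. Then $\delta(\partial_aW)$ lies in the ideal of relations and has weight $N-1$, so it is zero.

Since $N!$ is invertible, Taylor's formula shows that every relation is invariant under the substitution $a\mapsto a+\kappa_at$. We obtain a $k[t]$‑automorphism $\sigma_t$ of $A[t]$, with $\sigma_0=\mathrm{id}$ and $\sigma_t\sigma_{t'}=\sigma_{t+t'}$.

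*Step 2: we may assume that $\sigma_t(s)=s$.* Replace $s$ and $s'$ by the leading coefficients in $t$ of $\sigma_t(s)$ and $\sigma_t(s')$. These are again nonzero, homogeneous and central, and their product is zero. Comparing leading coefficients in $t$ in the identity $\sigma_{t'}\sigma_t=\sigma_{t+t'}$ shows that they are invariant.

*Step 3: left multiplication by $x$ is injective on $L=A/sA$.* By Step 2, $\sigma_t$ acts on $L[t]$. If $xy=0$ in $L$, then $(x+\kappa_xt)\,\sigma_t(y)=0$. Since $\kappa_x\neq0$, the leading coefficient in $t$ shows that $\sigma_t(y)=0$. Hence $y=0$.

*Step 4: $s$ is not a zero divisor.* Compute $\operatorname{Tor}$ from $\mathcal P^A$, whose last differential is (9) without the terms in $\kappa$. This gives
$$\operatorname{Tor}_3^A(k,L)\cong\{y\in L: ay=0\text{ for all arrows }a\},$$
which vanishes by Step 3.

Let $I$ be the annihilator of $s$. The exact sequence
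$$0\to I\to A\xrightarrow{\ s\ }A\to L\to0$$
gives $\operatorname{Tor}^A_1(k,I)=0$. The module $I$ is graded and bounded below, and $A$ is connected graded. So $I$ is free. But $I$ is killed by $s\ne0$, so $I=0$. This contradicts $0\ne s'\in I$. ∎

## 7. Proof of Theorem D

Suppose first that some deformation is not equivalent to any $U_w$. By Theorem A(b), it has $\mu\ne\mathrm{id}$. Let $r\ge1$ be maximal such that $(\mu-\mathrm{id})F_j\subset F_{j-r}$ for all $j$. Then $\mu-\mathrm{id}$ induces a nonzero derivation of $A$ of weight $-r$.

Conversely, let $\delta\ne0$ be a derivation of weight $-r<0$. The generators of $A$ have weight less than $\ell$, so $r<\ell$.

**A deformation attached to $\delta$.** We use the Jordanian deformation formula, which goes back to [CGG]. Since $\delta$ is locally nilpotent, the operator $(1+\delta)^q$ is defined for $q\in\mathbb Q$ by the binomial series. For homogeneous $a$, put
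$$a*b=a\cdot(1+\delta)^{\operatorname{wt}(a)/r}(b).$$

The Leibniz rule gives
$$(1+\delta)^q(bc)=\sum_n\binom qn\delta^n(b)\,(1+\delta)^{q-n}(c).$$
Put $q=\operatorname{wt}(a)/r$ and $q'=\operatorname{wt}(b)/r$. Then both $(a*b)*c$ and $a*(b*c)$ equal
$$\sum_n\binom qn a\,\delta^n(b)\,(1+\delta)^{q+q'-n}(c).$$
So $U=(A,*)$ is a PBW deformation of $A$. Its first‑order term is the Hochschild cocycle $\pi(a,b)=\frac1rE(a)\delta(b)$, where $E(a)=\operatorname{wt}(a)\,a$ is the Euler derivation.

**This deformation is not filtered CY.** Let $\nu\in HH_d(A)$ be the class of $\rho(\zeta)$ for the algebra $A$. It has weight $\ell$ and corresponds to an isomorphism $M_A\cong A$.

We use the following standard facts about the contraction $\iota$, the Lie derivative $L$ and the Connes operator $B$ on $HH_*(A)$; see [TV, §4 and Proposition 5.5].

* For cocycles $f$ and $g$, we have $L_f=\pm[B,\iota_f]$ and $\iota_{f\cup g}=\pm\iota_f\iota_g$.
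* The map $HH^1(A)\to HH_{d-1}(A)$ given by $f\mapsto\iota_f\nu$ is bijective.

Suppose that $U$ is filtered CY. Apply a filtered comparison map from $\mathcal P^U$ to the bar resolution to the cycle given by (6). This produces a standard Hochschild $d$‑cycle $\xi=\xi_\ell+\xi_{\ell-1}+\cdots$ of $U$, written by weight, whose leading term $\xi_\ell$ represents $\nu$.

The Hochschild differential of $U$ is $b\pm L_\pi$ plus terms that lower weight by at least $2r$, where $b$ is the differential for $A$. In weight $\ell-r$, the cycle condition reads $b\xi_{\ell-r}\pm L_\pi\xi_\ell=0$. So $L_\pi\nu=0$.

Since $B\nu\in HH_{d+1}(A)=0$, it follows that $B\iota_Ey=0$, where $y=\iota_\delta\nu$. Also $By=0$, because $HH_d(A)$ vanishes in weight $\ell-r$. Therefore
$$(\ell-r)\,y=L_Ey=\pm(B\iota_E+\iota_EB)\,y=0 .$$
So $y=0$, and $\delta$ is inner. But an inner derivation of negative weight is zero, a contradiction.

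By Theorem A(a), $U$ is not equivalent to any $U_w$. ∎

**Corollary.** *Let $p=0$, and let $A=A(Q,W)$ be as in [BT], with one vertex. All PBW deformations of $A$ are Calabi–Yau if and only if $W$ is not invariant under any nonzero translation $a\mapsto a+\kappa_a$ of the generators.*

*Proof.* A derivation of negative weight has the form $\delta(a)=\kappa_a$. As in §6, this formula defines a derivation of $A$ exactly when $\delta(\partial_aW)=0$ for all $a$. Since $\delta(\partial_aW)=\partial_a(\delta W)$, this means that $\delta W=0$, which is equivalent to invariance of $W$ under the translation. Now apply Theorems C(b) and D. ∎

**Example.** For odd $n\ge3$, the antisymmetriser algebra has generators $x_1,\dots,x_n$. Its relations are the standard polynomials in each set of $n-1$ generators. Question 2 of [BT, §5] asks whether all its PBW deformations satisfy (PBW2′), and it is answered there only for $n=3$.

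A standard polynomial of even degree vanishes when one of its arguments is $1$. So $x_1\mapsto1$, $x_i\mapsto0$ for $i>1$ defines a derivation of weight $-1$. The answer is therefore negative for every odd $n$, and §7 gives an explicit PBW deformation that is not Calabi–Yau.

## References

[Bo] R. Bocklandt, *Graded Calabi Yau algebras of dimension 3*, J. Pure Appl. Algebra 212 (2008), 14–32.

[BT] R. Berger, R. Taillefer, *Poincaré–Birkhoff–Witt deformations of Calabi–Yau algebras*, arXiv:math/0610112.

[CGG] V. Coll, M. Gerstenhaber, A. Giaquinto, *An explicit deformation formula with noncommuting derivations*, in Ring Theory 1989, Israel Math. Conf. Proc. 1.

[CQ] J. Cuntz, D. Quillen, *Cyclic homology and nonsingularity*, J. Amer. Math. Soc. 8 (1995).

[EG] P. Etingof, V. Ginzburg, *Noncommutative del Pezzo surfaces and Calabi–Yau algebras*, arXiv:0709.3593.

[Gi] V. Ginzburg, *Calabi–Yau algebras*, arXiv:math/0612139.

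[HVZ] J.-W. He, F. Van Oystaeyen, Y. Zhang, *Deformations of Koszul Artin–Schelter Gorenstein algebras*, arXiv:1302.0390.

[Ka] J. Karmazyn, *Superpotentials, Calabi–Yau algebras, and PBW deformations*, arXiv:1210.1341.

[Ke] B. Keller, *Deformed Calabi–Yau completions*, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011), 125–180.

[Sc] T. Schedler, *Deformations of algebras in noncommutative geometry*, arXiv:1212.0914.

[SL] Y. Shen, D.-M. Lu, *Note on Nakayama automorphisms of PBW deformations and Hopf actions*, arXiv:1504.06160.

[TV] L. de Thanhoffer de Völcsey, M. Van den Bergh, *Calabi–Yau deformations and negative cyclic homology*, arXiv:1201.1520.

[VdB] M. Van den Bergh, *Calabi–Yau algebras and superpotentials*, Selecta Math. 21 (2015), 555–603.

[WZ] Q.-S. Wu, C. Zhu, *Poincaré–Birkhoff–Witt deformation of Koszul Calabi–Yau algebras*, Algebr. Represent. Theory 16 (2013).
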